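# The quantum square of the diagonal: a short proof of the Eliashberg–Polterovich theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliashberg and Polterovich showed that one of the two spectral quasi-states on the monotone $S^2\times S^2$ is supported on the exotic monotone Lagrangian torus. We derive this from the standard properties of Hamiltonian spectral invariants and the identity $(A+B)^2=4t^{-1}e_+$ in quantum homology. The argument uses no symplectic field theory and no Lagrangian Floer theory. It involves no disc count and no computation of an index or a Floer differential.

## 1. Introduction

Let $S^2\subset\mathbb R^3$ be the unit sphere, with the rotation-invariant area form $\sigma$ of total area $1$. Let $W=S^2\times S^2$ and $\omega=\sigma\oplus\sigma$. For $(x,y)\in W$ put
$$F=x_3+y_3,\qquad \rho=\tfrac12|x+y|\in[0,1].$$
The function $\rho^2=(1+x\cdot y)/2$ is smooth. The antidiagonal, the diagonal and the exotic monotone torus are
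$$L=\{\rho=0\},\qquad \Sigma=\{\rho=1\},\qquad K=\{F=0,\ \rho=\tfrac12\}.$$
In [ElP], $\rho$ is denoted by $|p|$.

The quantum homology $QH(W)=H_*(W;\mathbb C)\otimes\mathbb C[[t^{-1},t]$ has unit $1=[W]$. Write $A=[S^2\times\mathrm{pt}]$, $B=[\mathrm{pt}\times S^2]$ and $P=[\mathrm{pt}]$. The quantum homology of $S^2$ and the Künneth formula give
$$A*A=B*B=t^{-1},\qquad A*B=P.\tag{1}$$
The idempotents $e_\pm=(1\pm Pt)/2$ and the spectral invariants $c(\cdot,\cdot)$ define symplectic quasi-states
$$\zeta_\pm(H)=\lim_{k\to\infty}c(e_\pm,kH)/k,$$
which extend continuously to $C(W)$ [EP06]. The associated quasi-measures are given on closed sets by
$$\tau_\pm(X)=\inf\{\zeta_\pm(H): H\in C(W,[0,1]),\ H|_X=1\}.$$

**Theorem** (Eliashberg–Polterovich [ElP, Theorem 1.1]). *The torus $K$ is $e_+$-superheavy, that is,*
$$\min_K H\le\zeta_+(H)\le\max_K H\qquad\text{for all }H\in C(W).\tag{2}$$
*In particular, $\tau_+(K)=1$, $\tau_+(L)=0$, and $\zeta_+\ne\zeta_-$.*

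### Previous proofs

The argument outlined in [ElP] computes a filtered Floer homology group of a steep Hamiltonian. It uses neck stretching, a deformation of the Bourgeois–Oancea complex, and a spectral sequence starting from the homology of the loop space of $S^2$.

Fukaya, Oh, Ohta and Ono [FOOO12, FOOO19] prove more general results using toric degeneration and Lagrangian Floer theory with bulk deformations.

The simplest previous proof I know is that of Leclercq and Zapolsky [LZ]. They develop Lagrangian spectral invariants and compare them with Hamiltonian ones through the quantum module action. They then show that $e_+$ acts nontrivially on the Lagrangian quantum homology of $K$ over $\mathbb C$. This rests on holomorphic discs with boundary on $K$ and on orientations of their moduli spaces.

Related recent work treats general divisors. Kawamoto [K24] uses superpotentials and a filtered Gysin sequence. Jo and Kang [JK] compute the relative symplectic cohomology of circle bundles by classifying Floer cylinders.

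### What is new

The new step is a direct proof of the single inequality
$$\zeta_+(1-\rho)\le\tfrac12,$$
together with the observation that this inequality suffices. Since $e_+$ is a multiple of $[\Sigma]*[\Sigma]$, the asymptotic quantity $\zeta_+(H)$ is bounded in terms of the one number $c([\Sigma],H)$. A suitable smoothing $H$ of $1-\rho$ has no nonconstant $1$-periodic orbits, which makes this number easy to find.

The other ingredient is the elementary fact that certain fibres of $(F,\rho)$ are displaceable. That fact, and the use of the push-forward measure under $(F,\rho)$, come from [ElP]. Both are proved below, with Archimedes' theorem replacing the integral computed there.

The continuity argument for slow Hamiltonians is classical; compare [Sch, U]. So is combining the triangle inequality with relations in quantum homology; see, for example, [EP03].

## 2. Standard facts

We use the following general properties of spectral invariants. See [Oh] and [MS, §12.4]; a convenient list containing (S1), (S2), (S4) and (S5) is in [K22, §2.3]. All Hamiltonians in these statements are smooth and autonomous, and $a,b\in QH(W)$ are nonzero.

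* **(S1) Continuity.** $\min(H-G)\le c(a,H)-c(a,G)\le\max(H-G)$.
* **(S2) Spectrality.** $c(a,H)$ is the action $\int_0^1H(\gamma(s))\,ds-\int u^*\omega$ of some $1$-periodic orbit $\gamma$ of $H$ with a capping disc $u$.
* **(S3) Scalars.** $c(\lambda t^ka,H)=c(a,H)+k$ for $\lambda\in\mathbb C^\times$ and $k\in\mathbb Z$.
* **(S4) Triangle inequality.** $c(a*b,H+G)\le c(a,H)+c(b,G)$ if $\{H,G\}=0$ and $a*b\neq0$.
* **(S5) Morse normalization.** If $a\in H_*(W;\mathbb C)$ and $h$ is a Morse function, then for all sufficiently small $s\ge0$,
$$c(a,sh)=s\cdot\inf\{v: a\text{ is represented by a cycle in }\{h\le v\}\}.$$
In particular, $c(a,0)=0$.

We also use the basic properties of $\zeta_+$ established in [EP06, §3].

* **(Q1)** The functional $\zeta_+:C(W)\to\mathbb R$ is monotone and $1$-Lipschitz for the uniform norm, and $\zeta_+(1)=1$. It is linear on every Poisson-commutative subspace of $C^\infty(W)$.
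* **(Q2)** $\zeta_+(H)=0$ if the support of $H$ is *displaceable*, meaning that some Hamiltonian diffeomorphism moves it off itself.

These facts suffice for (2) and for both values of $\tau_+$. To conclude that $\zeta_+\ne\zeta_-$, we quote, as [ElP] does, the earlier result $\tau_-(L)=1$ of [EP09, Example 1.20]. It enters only in the last sentence of the proof.

## 3. The inequality

**Proposition 1.** $\zeta_+(1-\rho)\le\frac12$.

*Proof.* **Step 1: squaring the diagonal.** Put $S=[\Sigma]=A+B$. By (1),
$$S*S=2t^{-1}+2P=4t^{-1}e_+.$$
Since $e_+$ is idempotent, $S^{*2k}=4^kt^{-k}e_+$ for all $k\geq1$. For any $H\in C^\infty(W)$, properties (S3) and (S4) give
$$c(e_+,2kH)=k+c(S^{*2k},2kH)\le k+2k\,c(S,H).$$
Dividing by $2k$ and letting $k\to\infty$, we obtain
$$\zeta_+(H)\le\tfrac12+c(S,H).\tag{3}$$

**Step 2: a slow smoothing of $1-\rho$.** For a fixed unit vector $n$, the Hamiltonian $\frac12 n\cdot(x+y)$ rotates both spheres about $n$, making one full turn in unit time. At a point $(x,y)\notin L$, its differential equals $d\rho$ if we take $n=(x+y)/|x+y|$. Rotation about this axis preserves $x+y$.

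Hence the flow of $\rho$ on $W\setminus L$ rotates $x$ and $y$ about the constant vector $x+y$, making one turn in unit time. It fixes $\Sigma$ pointwise. Outside $L\cup\Sigma$, the vector $x$ is not on the axis, so every orbit there has least period $1$.

Fix $\delta>0$ and define the smooth function
$$H=\sqrt{1+\delta^2}-\sqrt{\rho^2+\delta^2}.$$
It satisfies $\|H-(1-\rho)\|_\infty\le\delta$. It attains its minimum $0$ along $\Sigma$ and its maximum
$$m=\sqrt{1+\delta^2}-\delta\in(0,1)$$
along $L$. Outside $L\cup\Sigma$ we have
$$X_H=-\frac{\rho}{\sqrt{\rho^2+\delta^2}}\,X_\rho.$$
The coefficient is constant along orbits, and its absolute value lies strictly between $0$ and $1$. Thus, for $0<s\le1$, the only $1$-periodic orbits of $sH$ are the constant orbits in $L\cup\Sigma$. Spheres in $W$ have integer area, so all actions of $sH$ lie in $\{0,sm\}+\mathbb Z$.

**Step 3: $c(S,H)=0$.** For $0<s\le1$, property (S1) and $c(S,0)=0$ give
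$$0\le c(S,sH)\le sm<1.$$
By (S2) and Step 2, the function $q(s)=c(S,sH)/s$ therefore takes values in $\{0,m\}$. It is continuous on $(0,1]$ by (S1), so it is constant.

Choose a Morse function $h$ with $\|h-H\|_\infty\le m/3$. The cycle $\Sigma$ represents $S$ and lies in $\{h\le m/3\}$. For small $s>0$, properties (S1) and (S5) give
$$q(s)\le \frac{c(S,sh)}{s}+\frac m3\le\frac{2m}3<m.$$
Hence $q\equiv0$, and $c(S,H)=q(1)=0$.

Now (3) gives $\zeta_+(H)\le\frac12$, so $\zeta_+(1-\rho)\le\frac12+\delta$ by (Q1). Let $\delta\to0$. ∎

## 4. Displaceable fibres

Let $\Phi=(F,\rho):W\to\mathbb R^2$.

**Lemma 2.** *The fibre $\Phi^{-1}(a,r)$ is displaceable if $a\ne0$ or $r>\frac12$.*

*Proof.* Let $J(w_1,w_2,w_3)=(w_1,-w_2,-w_3)$ be the half-turn about the first axis. The Hamiltonian diffeomorphism $(x,y)\mapsto(Jx,Jy)$ changes the sign of $F$. This settles the case $a\ne0$.

Now let $a=0$ and $\frac12<r\le1$. Consider the hypersurface $\Pi=\{F=0\}\setminus L$ and the open hemisphere $D=\{w\in S^2:w_1>0\}$. Let $R_\theta$ denote rotation through the angle $\theta$ about the third axis. The map
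$$\Psi:S^1\times D\to\Pi,\qquad \Psi(\theta,w)=(R_\theta w,R_\theta Jw)$$
is a diffeomorphism, and $\rho\circ\Psi=w_1$. Indeed, on $\Pi$ the vector $x+y$ is horizontal and nonzero, so it equals $R_\theta(2\rho,0,0)$ for a unique $\theta$. Put $w=R_{-\theta}x$. Since $x\cdot(x+y)=2\rho^2$, we get $w_1=\rho$, and then $R_{-\theta}y=(2\rho,0,0)-w=Jw$.

In cylindrical coordinates, $\sigma=\frac1{4\pi}dz\wedge d\varphi$. If $w$ has coordinates $(z,\varphi)$, the two components of $\Psi(\theta,w)$ have coordinates $(z,\theta+\varphi)$ and $(-z,\theta-\varphi)$. Hence
$$\omega|_\Pi=p^*(2\sigma),\qquad\text{where } p:\Pi\to D,\quad p(\Psi(\theta,w))=w.\tag{4}$$

Choose $r_0\in(\frac12,r)$. Our fibre lies in $p^{-1}(C)$, where $C$ is the closed cap $\{w_1\ge r_0\}$. By Archimedes' theorem, $C$ occupies the fraction $1-r_0<\frac12$ of the area of $D$. So $D\setminus C$ contains a closed disc of the same area as $C$. By Moser's argument, the flow of some compactly supported Hamiltonian $g_s$ on $(D,2\sigma)$ carries $C$ onto that disc.

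Extend the compactly supported functions $g_s\circ p$ from $\Pi$ to a smooth Hamiltonian $G_s$ on $W$. By (4), $G_s$ is constant along the characteristics of $\Pi$, which are the fibres of $p$. Thus $X_{G_s}$ is tangent to $\Pi$, and (4) shows that it projects to $X_{g_s}$. Since $p$ is proper, the flow of $G_s$ preserves $\Pi$ and covers the flow of $g_s$. It therefore displaces $p^{-1}(C)$. ∎

## 5. Proof of the theorem

The flow of $F$ rotates both spheres about the third axis, so it preserves $\rho$. Hence the polynomials in $F$ and $\rho^2$ form a Poisson-commutative algebra. By Stone–Weierstrass, this algebra is dense in $\{g\circ\Phi:g\in C(\Phi(W))\}$. By (Q1) and the Riesz representation theorem, there is a probability measure $\mu$ on $\Phi(W)$ with
$$\zeta_+(g\circ\Phi)=\int g\,d\mu\qquad\text{for all }g\in C(\Phi(W)).$$

If a fibre $\Phi^{-1}(v)$ is displaceable, then by compactness so is $\Phi^{-1}(U)$ for some open neighbourhood $U$ of $v$. Then $\mu(U)=0$ by (Q2). Lemma 2 therefore gives
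$$\operatorname{supp}\mu\subset\{0\}\times[0,\tfrac12].$$
On the other hand, Proposition 1 gives
$$\int\left(\tfrac12-r\right)d\mu(a,r)=\zeta_+(1-\rho)-\tfrac12\le0.$$
On $\{0\}\times[0,\frac12]$ the integrand is nonnegative and vanishes only at $(0,\frac12)$. So $\mu$ is the Dirac mass at $(0,\frac12)$.

The function $d=|F|+|\rho-\frac12|$ vanishes exactly on $K$. Given $H\in C(W)$ and $\varepsilon>0$, compactness provides $N>0$ such that
$$\min_KH-\varepsilon-Nd\ \le\ H\ \le\ \max_KH+\varepsilon+Nd.$$
The two outer functions factor through $\Phi$, so $\zeta_+$ takes the values $\min_KH-\varepsilon$ and $\max_KH+\varepsilon$ on them. Applying monotonicity and letting $\varepsilon\to0$ proves (2).

By (2), $\zeta_+(H)=1$ whenever $H|_K=1$, so $\tau_+(K)=1$. The function $\max(0,1-2\rho)$ equals $1$ on $L$ and $0$ on $K$, so $\tau_+(L)=0$. Finally, $\tau_-(L)=1$ by [EP09, Example 1.20], and therefore $\zeta_+\ne\zeta_-$. ∎
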